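# A short proof of the dimension-free maximal inequality for discrete spheres of small radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niksiński and Wróbel proved that the maximal function over the spheres $\{y\in\mathbb Z^d:|y|^2=n\}$, $n\le d^{1-\varepsilon}$, is bounded on $\ell^p(\mathbb Z^d)$ for $p\ge2$, uniformly in $d$. We give a short proof, valid for $n$ up to a constant multiple of $d$. Up to an exponentially small error, a spherical average is dominated pointwise by discrete Gaussian averages with a complex parameter. These are controlled by the classical maximal theorem for the heat semigroup. No expansion of the spherical multiplier is needed.

## 1. Introduction

Let $N_n$ be the number of $y\in\mathbb Z^d$ with $|y|^2=n$. When $N_n>0$, in particular when $0\le n\le d$, put
$$S_nf(x)=\frac1{N_n}\sum_{|y|^2=n}f(x-y).$$
Let $M_t$ be the corresponding average over the lattice points with $|y|\le t$.

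**Theorem 1** (Niksiński–Wróbel [NW, Theorems 1.1 and 1.2]). *For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $d\ge1$, $2\le p\le\infty$ and $f\in\ell^p(\mathbb Z^d)$,*
$$\Big\|\sup_{0\le n\le d^{1-\varepsilon}}|S_nf|\Big\|_p\le C_\varepsilon\|f\|_p,\qquad \Big\|\sup_{0\le t\le d^{1/2-\varepsilon}}|M_tf|\Big\|_p\le C_\varepsilon\|f\|_p .$$

We prove the following stronger statement.

**Theorem 2.** *There are absolute constants $\rho\in(0,1)$ and $C\ge1$ such that, for all $d\ge1$ and $f\in\ell^2(\mathbb Z^d)$,*
$$\Big\|\sup_{0\le n\le\rho d}|S_nf|\Big\|_2\le C\|f\|_2 .$$

*Theorem 2 implies Theorem 1.* The case $p=\infty$ is trivial. For $2\le p<\infty$, Jensen's inequality gives $|S_nf|^{p/2}\le S_n(|f|^{p/2})$, so Theorem 2 holds on $\ell^p$ with constant $C^{2/p}\le C$. This settles the spheres when $d^{1-\varepsilon}\le\rho d$. Otherwise $d<\rho^{-1/\varepsilon}$, and the supremum involves at most $1+\rho^{-1/\varepsilon}$ operators, each a contraction. Finally, $M_t$ is a convex combination of the $S_n$ with $n\le t^2$. ∎

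### Previous proofs

Dyadic radii were treated in [BMSW] for balls and in [MSW1] for spheres. The proof in [NW] uses concentration estimates for lattice points to reduce Theorem 1 to a multi-parameter maximal inequality. That inequality is proved with Krawtchouk polynomials and a multi-parameter Rademacher–Menshov inequality.

The strongest known results are due to Hormozi, Niksiński and Wróbel [HNW]. They allow all radii, for balls when $p>1$ and for spheres when $p\ge2$ and $d\ge5$. The theorem for balls, which answers a question of Stein, was also proved by Jin and Su [JS]. Even when restricted to $p=2$ and $n\le\rho d$, these proofs have three parts.

1. A coefficient formula in terms of theta functions, with a lower bound for the saddle-point integral and decay away from two main arcs.
2. An approximation of the multiplier by real Gaussian multipliers, uniform in the frequency, with error $O(1/n)$ or better. The straightforward error $O(n^{-1/2})$ is not square summable. One therefore needs derivative bounds for a $d$-fold product of theta quotients, together with cancellation in a higher-order expansion [JS] or finite-difference corrections [HNW].
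3. The dimension-free maximal theorem for sampled Gaussians of Mirek, Szarek and Wróbel [MSW2].

### What is new

The inequality in Theorem 2 is contained in [HNW]. Our contribution is the proof. We keep part 1, which we prove from scratch, and **replace both parts 2 and 3 by the short Lemma 3 below**.

The idea is to let the parameter of the Gaussian range over a complex sector. One can then take absolute values inside the coefficient formula, and there is no approximation error on the main arcs to sum over $n$. The only non-elementary input is the classical semigroup maximal theorem, which [NW] also uses.

Section 4, which is not needed for Theorems 1 and 2, extends the proof to all $p>1$ and to $\ell^q$ spheres for every integer $q\ge1$. We do not treat large radii.

Writing spherical averages as integrals of complex Gaussians is the starting point of the circle method in [MaSW]. The choice of the circle goes back to [MO] and is used in [NW]. The splitting into two main arcs related by parity is as in [HNW, JS].

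## 2. Preliminaries

Unless indicated otherwise, $c$, $C$ and the constants in $O(\cdot)$ are positive and absolute. The constant $\rho\le1/20$ is taken small enough for the finitely many requirements below. We use two elementary inequalities, valid for $k\in\mathbb Z$, $s\in\mathbb R$ and $a,b\in\mathbb C$:
$$1-\cos ks\le k^2(1-\cos s),\qquad |e^a-e^b|\le|a-b|\,e^{\max(\operatorname{Re}a,\operatorname{Re}b)}.\tag{1}$$

### The heat semigroup

Let $Lf(x)=\sum_{j=1}^d\big(2f(x)-f(x+e_j)-f(x-e_j)\big)$. Its Fourier multiplier is
$$\lambda(\xi)=\sum_{j=1}^d(2-2\cos\xi_j),\qquad \xi\in[-\pi,\pi]^d.$$
For $t>0$, the operator $e^{-tL}$ is convolution with a symmetric probability measure. The general maximal theorem for symmetric diffusion semigroups therefore applies to it.

**Semigroup maximal theorem** (Stein [S1, Chapter III] for $\delta=0$; Cowling [C, Theorem 7]). *If $1<p<\infty$ and $0\le\delta<\pi\big(\frac12-|\frac1p-\frac12|\big)$, then*
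$$\Big\|\sup_{|\arg z|\le\delta}|e^{-zL}f|\Big\|_p\le C_{p,\delta}\|f\|_p,\tag{2}$$
*where $C_{p,\delta}$ depends only on $p$ and $\delta$.*

Theorem 2 needs only $p=2$ and $\delta=\pi/4$. For the reader's convenience, we recall how Cowling reduces this case to real times. For $z=re^{it}$ with $|t|\le\pi/4$ and $\lambda>0$, Mellin inversion gives
$$e^{-z\lambda}-e^{-r\lambda}=\frac1{2\pi}\int_{\mathbb R}\Gamma(iu)(e^{tu}-1)(r\lambda)^{-iu}\,du .$$
Hence $|e^{-zL}f-e^{-rL}f|\le\int_{\mathbb R}|\Gamma(iu)|(e^{\pi|u|/4}-1)|L^{-iu}f|\,du$. The right side does not depend on $z$. Its $\ell^2$ norm is at most $C\|f\|_2$, because $L^{-iu}$ is unitary and $|\Gamma(iu)|^2=\pi/(u\sinh\pi u)$.

### Discrete Gaussians

For $|z|<1$ and $s\in\mathbb R$, put
$$\theta(z,s)=1+2\sum_{k\ge1}z^{k^2}\cos ks,\qquad\theta(z)=\theta(z,0).$$
Let $K_z$ be convolution with $y\mapsto z^{|y|^2}$. Its multiplier is $\prod_j\theta(z,\xi_j)$. Omitting the terms with $N_n=0$, we have
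$$K_zf=\sum_{n\ge0}z^nN_nS_nf,\qquad\theta(z)^d=\sum_{n\ge0}z^nN_n.\tag{3}$$
For $|z|\le1/5$ we have $|\theta(z)-1|\le2|z|/(1-|z|)\le1/2$. In this disc we may therefore define
$$G_z=\theta(z)^{-d}K_z,\qquad\log\theta(z)=\sum_{k\ge1}a_kz^k .$$
The $a_k$ are real, $a_1=2$, and $|a_k|\le5^k$ by Cauchy's estimates. Finally, write
$$\Sigma(R,\delta)=\{re^{it}:0<r\le R,\ |t|\le\delta\}.$$

## 3. Proof of Theorem 2

**Lemma 3.** *The function $G^*f=\sup_{z\in\Sigma(\rho,\pi/4)}|G_zf|$ satisfies $\|G^*f\|_2\le C\|f\|_2$.*

*Proof.* By (2), it suffices to prove the same bound for $E_z=G_z-e^{-zL}$.

Let $|z|\le2\rho$. The first inequality in (1) gives
$$\theta(z)-\theta(z,s)=\sum_{k\ge1}z^{k^2}(2-2\cos ks)=(2-2\cos s)\big(z+O(|z|^2)\big).$$
Divide by $\theta(z)=1+O(|z|)$ and use $\log(1-u)=-u+O(|u|^2)$. For small $\rho$ this yields
$$\frac{\theta(z,s)}{\theta(z)}=\exp\Big(-(2-2\cos s)\big(z+O(|z|^2)\big)\Big).$$
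So $G_z$ has multiplier $\exp\big(-z\lambda+O(|z|^2\lambda)\big)$, where $\lambda=\lambda(\xi)$.

On the larger sector $\Sigma'=\Sigma(2\rho,\pi/3)$ we have $\operatorname{Re}z\ge|z|/2$. For small $\rho$, Plancherel's theorem and the second inequality in (1) therefore give
$$\|E_z\|_{2\to2}\le\sup_{\lambda\ge0}\,C|z|^2\lambda\,e^{-|z|\lambda/4}\le C|z|,\qquad z\in\Sigma'.\tag{4}$$

For each $x$, the function $z\mapsto E_zf(x)$ is holomorphic in $|z|<1/5$. If $z\in\Sigma(\rho,\pi/4)$ and $w\in\partial\Sigma'$, then $|w-z|\ge|w|\sin(\pi/12)$. Cauchy's formula on $\partial\Sigma'$ thus gives
$$\sup_{z\in\Sigma(\rho,\pi/4)}|E_zf(x)|\le C\int_{\partial\Sigma'}|E_wf(x)|\,\frac{|dw|}{|w|}.\tag{5}$$
By Minkowski's inequality and (4), the right side has $\ell^2$ norm at most $C\|f\|_2$. ∎

The next lemma is a standard local limit estimate. It shows that little is lost by taking absolute values in the coefficient formula.

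**Lemma 4.** *There is an absolute $n_0\ge1$ with the following property. If $n_0\le n\le\rho d$, then for some $r$ with $n/3\le dr\le n$ the function*
$$\varphi(t)=e^{-int}\,\frac{\theta(re^{it})^d}{\theta(r)^d}$$
*satisfies*
$$\frac c{\sqrt n}\le\int_{-\pi}^{\pi}\varphi(t)\,dt\le\int_{-\pi}^{\pi}|\varphi(t)|\,dt\le\frac C{\sqrt n}.$$

*Proof.* The first integral is real because $\varphi(-t)=\overline{\varphi(t)}$. Take $\rho$ so small that
$$\sum_{k\ge2}k^3|a_k|r^k\le r\qquad(0\le r\le\rho).\tag{6}$$
Since $a_1=2$, both $\sum_k ka_kr^k$ and $\sum_k k^2a_kr^k$ then lie in $[r,3r]$. By continuity we can choose $r\in[n/(3d),n/d]$ with $d\sum_k ka_kr^k=n$. Put $v=d\sum_k k^2a_kr^k$, so that $n/3\le v\le3n$.

With this choice $\varphi=e^\Phi$, where
$$\Phi(t)=d\sum_{k\ge1}a_kr^k\,(e^{ikt}-1-ikt).$$
For $|t|\le\pi$, it follows from (1), (6) and Taylor's formula that
$$\operatorname{Re}\Phi(t)\le-dr(1-\cos t)\le-\frac{nt^2}{15},\qquad\Big|\Phi(t)+\frac{vt^2}2\Big|\le n|t|^3 .$$
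The first estimate gives the upper bound in the lemma. By (1), the two together give $|\varphi(t)-e^{-vt^2/2}|\le n|t|^3e^{-nt^2/15}$. Hence
$$\int_{-\pi}^{\pi}\varphi(t)\,dt\ge\int_{-\pi}^{\pi}e^{-3nt^2/2}\,dt-\frac Cn\ge\frac c{\sqrt n}$$
once $n$ exceeds an absolute constant. ∎

*Proof of Theorem 2.* The $S_n$ with $n<n_0$ contribute at most $n_0\|f\|_2$. Let $n_0\le n\le\rho d$. Take $r\le\rho$ and $\varphi$ from Lemma 4, and put $I=\int_{-\pi}^\pi\varphi(t)\,dt$. Extract the coefficient of $z^n$ from both series in (3) by integrating over $|z|=r$, and divide. This gives
$$S_nf=\frac1I\int_{-\pi}^{\pi}T(t)f\,dt,\qquad T(t)=e^{-int}\,\frac{K_{re^{it}}}{\theta(r)^d}=\varphi(t)\,G_{re^{it}}.\tag{7}$$
We regard $t$ modulo $2\pi$ and split the circle into three parts.

*The arc $|t|\le\pi/4$.* Its contribution to (7) is bounded pointwise by $I^{-1}\big(\int|\varphi|\big)\,G^*f\le C\,G^*f$.

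*The arc $|t-\pi|\le\pi/4$.* Let $Jf(x)=(-1)^{x_1+\dots+x_d}f(x)$. Since $k^2\equiv k\pmod2$, we have $K_{-z}=JK_zJ$, and so $T(t+\pi)=(-1)^nJT(t)J$. This arc therefore contributes at most $C\,G^*(Jf)$ pointwise.

*The rest of the circle.* Call its contribution $R_nf$. For $z=re^{it}$ and every real $s$,
$$|1+2z\cos s|^2\le(1+2r)^2-4r(1-|\cos t|).$$
Take square roots, and bound the remaining terms of $\theta(z,s)$ by the triangle inequality. Since $(1+2r)\theta(r)\le2$, we get
$$|\theta(z,s)|\le\theta(r)-\frac{2r(1-|\cos t|)}{1+2r}\le\theta(r)\,e^{-r(1-|\cos t|)}.$$
By Plancherel's theorem and $dr\ge n/3$,
$$\|T(t)\|_{2\to2}\le e^{-n(1-|\cos t|)/3}\qquad\text{for all }t.\tag{8}$$
Off the two arcs we have $1-|\cos t|\ge1/4$, so $\|R_n\|_{2\to2}\le C\sqrt n\,e^{-n/12}$.

Altogether,
$$\sup_{n_0\le n\le\rho d}|S_nf|\le C\,G^*f+C\,G^*(Jf)+\sum_{n_0\le n\le\rho d}|R_nf|.\tag{9}$$
Take $\ell^2$ norms. Lemma 3 bounds the first two terms, and $\sum_n\sqrt n\,e^{-n/12}<\infty$ bounds the third. ∎

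This completes the proof of Theorems 1 and 2.

## 4. Supplement: all $p>1$, and $\ell^q$ spheres

For an integer $q\ge1$, let $S_n^{(q)}$ be the average over $\{y\in\mathbb Z^d:\sum_j|y_j|^q=n\}$.

**Theorem 5.** *For $1<p\le\infty$ there is $C_p$ such that, for all integers $d,q\ge1$ and all $f\in\ell^p(\mathbb Z^d)$,*
$$\Big\|\sup_{0\le n\le\rho d/2}|S_n^{(q)}f|\Big\|_p\le C_p\|f\|_p .$$

For $q=2$ this also follows from the approximation in [HNW], taken to an order that grows as $p\to1$. Here it is enough to narrow the sector. For earlier work on $q\ne2$ using the method of [NW], see [KNW] and [D, Remark 1].

We use the following case of Stein's interpolation theorem [S2]. Suppose that, for finitely supported $f$ and $g$, the function $\langle U_\zeta f,g\rangle$ is bounded and continuous on $0\le\operatorname{Re}\zeta\le1$ and holomorphic inside. Suppose also that $\|U_\zeta\|_{1\to1}\le A$ when $\operatorname{Re}\zeta=0$, and $\|U_\zeta\|_{2\to2}\le A$ when $\operatorname{Re}\zeta=1$. Then $\|U_\gamma\|_{p_0\to p_0}\le A$ for $0<\gamma<1$ and $1/p_0=1-\gamma/2$.

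*Proof.* Replace $z^{k^2}$ by $z^{|k|^q}$ in the definitions of $\theta$ and $K_z$. Sections 2 and 3 used only that this exponent is an integer, is at least $|k|$, equals $|k|$ for $|k|\le1$, and is congruent to $k$ modulo $2$. They therefore apply verbatim, with constants independent of $q$. This settles $p\ge2$.

Fix $1<p<2$. Put $\gamma=1-1/p$, $\delta=\gamma\pi/12$ and $1/p_0=1-\gamma/2$, so that $1<p_0<p$.

The map $h(w)=2\rho w/(1+w)$ sends $\{w\ne0:|\arg w|\le\pi/3\}$ into $\Sigma'$, where $\|E_z\|_{2\to2}\le C$ by (4). It sends positive $w$ to positive $z$. For such $z$ we have $\|E_z\|_{1\to1}\le2$, because $G_z$ and $e^{-zL}$ have probability kernels. Apply Stein's theorem to $U_\zeta=E_{h(\tau e^{i\alpha\zeta})}$, with $\tau>0$ and $-\pi/3\le\alpha\le\pi/3$. This gives
$$\|E_{h(w)}\|_{p_0\to p_0}\le C\qquad\text{for }|\arg w|\le\gamma\pi/3=4\delta .$$

Every $z\in\Sigma(\rho,2\delta)$ has this form, with $w=z/(2\rho-z)$. Indeed, $|z|\le|2\rho-z|$, so in the triangle with vertices $0,2\rho,z$ the angle at $2\rho$ is at most the angle at $0$. Thus $|\arg w|\le2|\arg z|\le4\delta$. Riesz–Thorin interpolation with (4) now gives
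$$\|E_z\|_{p\to p}\le C|z|^{\eta},\qquad z\in\Sigma(\rho,2\delta),$$
for some $\eta=\eta(p)>0$.

Apply Cauchy's formula on $\partial\Sigma(\rho,2\delta)$ as in (5). For $z\in\Sigma(\rho/2,\delta)$ and $w$ on this contour, $|w-z|\ge|w|\sin\delta$. Since $|w|^{\eta-1}$ is integrable on the contour, and (2) applies because $\delta<\pi\gamma$, we obtain
$$\Big\|\sup_{z\in\Sigma(\rho/2,\delta)}|G_zf|\Big\|_p\le C_p\|f\|_p .$$

For $n_0\le n\le\rho d/2$ we have $r\le\rho/2$. Split (7) using the arcs $|t|\le\delta$ and $|t-\pi|\le\delta$. These are controlled as before by the last maximal function, applied to $f$ and $Jf$. Off these arcs, interpolate (8) with the trivial bound $\|T(t)\|_{1\to1}\le1$. This gives $\|R_n\|_{p\to p}\le C\sqrt n\,e^{-c_pn}$ with $c_p>0$, and we conclude as in (9). ∎
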